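\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[High emergence from one itinerary]{High emergence for hyperbolic measures from a single itinerary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Zelerowicz's lower bound for the Hausdorff dimension of the set of points with high pointwise emergence of a $C^{1+\alpha}$ diffeomorphism with a hyperbolic measure. One explicit itinerary between two disjoint compact sets forces high emergence, and a volume count shows that many points follow it. The proof applies to every ergodic hyperbolic measure of positive entropy and gives stretched exponential emergence.
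\end{abstract}

\maketitle

\section{Introduction}

Berger \cite{Be17} proposed to measure the statistical complexity of a dynamical system by its \emph{emergence}, the number of probability measures needed to describe its orbits to a given precision. Kiriki, Nakano and Soma \cite{KNS} adapted this to a single orbit. Their \emph{pointwise emergence} counts the measures needed to approximate all but finitely many of the empirical measures
\[
\delta_x^n=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)},\qquad n\geq1 .
\]
It is called \emph{high} if it grows faster than any polynomial as the precision increases.

Points whose empirical measures diverge are called irregular. They are negligible for every invariant measure, yet they carry full Hausdorff dimension in full shifts \cite{PP} and in mixing subshifts of finite type \cite{BS}. Nakano and Zelerowicz \cite{NZ} proved the same for the smaller set of points with high emergence. See \cite{JCL} for systems with non-uniform structure, \cite{BNRR} for irregular points near $u$-conformal horseshoes, and \cite{Be26} for a survey.

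Zelerowicz \cite[Theorem A]{Ze} bounded from below the dimension of the set of points with high emergence for a $C^{1+\alpha}$ diffeomorphism with a hyperbolic measure. Her proof, the only earlier one we know of, adapts \cite{ACW} to build a horseshoe with a dominated splitting and controlled pressure. It then transfers the full pressure theorem of \cite{NZ} through a H\"older coding, and converts pressure into dimension by means of covers adapted to the intermediate unstable manifolds.

The purpose of this note is to give a simpler proof. It rests on the following elementary fact (Lemma \ref{lem:emer}). There is a binary sequence $w$ such that \emph{every} point whose orbit under an iterate of $f$ visits two disjoint compact sets in the order $w$ has high emergence. We split the branches of a horseshoe into two equal groups and let $w$ dictate the group at each return. The branch within the group remains free, so only a factor $2$ is lost per return. The dimension of the resulting set is estimated from the diameters and volumes of its cylinders (Theorem B).

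No pressure, equilibrium states, dominated splittings, invariant manifolds or shadowing theorems are needed, and no result of \cite{ACW,NZ,Ze} is used. Beyond textbook measure theory and ergodic theory, the proof of Theorem A quotes only the existence of Lyapunov charts and the Brin--Katok entropy formula.

\subsection{Structure of the paper}
Section \ref{sec:setting} states Theorems A and B and derives the theorem of \cite{Ze} from Theorem A. Section \ref{sec:B} proves Theorem B. The sequence $w$ is constructed in Section \ref{sec:emer}, and Section \ref{sec:dim} completes the proof of Theorem A.

\section{The setting and the main results}\label{sec:setting}

Throughout, $M$ is a smooth compact Riemannian manifold without boundary, $f:M\to M$ is a $C^{1+\alpha}$ diffeomorphism with $\alpha>0$, and $\mu$ is an invariant Borel probability measure which is \emph{hyperbolic}, that is, has no zero Lyapunov exponent. As in \cite{Ze}, the exponents and their multiplicities are taken to be constant almost everywhere, which is automatic if $\mu$ is ergodic. Write $\chi_1<\dots<\chi_l$ for the positive exponents, $n_1,\dots,n_l$ for their multiplicities, and $E^u,E^s$ for the unstable and stable bundles. Put
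\[
u=\dim E^u,\qquad s=\dim E^s,\qquad \Sigma=\sum_{i=1}^l n_i\chi_i,\qquad h=h_\mu(f).
\]
If $h>0$, then $u,s\geq1$ by Ruelle's inequality for $f$ and $f^{-1}$.

Let $d_W$ be the first Wasserstein distance: $d_W(\nu,\nu')$ is the infimum of the integral of $\dist(y,z)$ over all couplings of the probability measures $\nu$ and $\nu'$. We use only its immediate consequence
\begin{equation}\label{eq:W}
\Big|\int\varphi\,d\nu-\int\varphi\,d\nu'\Big|\leq \operatorname{Lip}(\varphi)\,d_W(\nu,\nu').
\end{equation}
The \emph{pointwise emergence} $\mathscr E_{f,x}(\epsilon)$ is the least cardinality of a finite set $\mathcal F$ of Borel probability measures on $M$ with
\begin{equation}\label{eq:def}
\limsup_{n\to\infty}\ \min_{\nu\in\mathcal F}d_W(\delta^n_x,\nu)\leq\epsilon .
\end{equation}
We are interested in the set
\[
\mathcal E_f=\Big\{x\in M:\ \lim_{\epsilon\to0}\frac{\log\mathscr E_{f,x}(\epsilon)}{-\log\epsilon}=\infty\Big\}.
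\]
It contains the set $\mathcal E_f^*$ of points $x$ with \emph{stretched exponential} emergence, meaning that $\mathscr E_{f,x}(\epsilon)\geq\exp(\epsilon^{-c})$ for some $c>0$ and all small $\epsilon>0$.

\begin{thmA}
Let $f$ and $\mu$ be as above, with $h>0$. Then
\[
\dim_H(\mathcal E_f)\ \geq\ \dim_H(\mathcal E_f^*)\ \geq\ \dim M-\frac{\Sigma-h}{\chi_1}.
\]
\end{thmA}

The theorem of \cite{Ze} is phrased through the Ledrappier--Young formula \cite{LY}, which reads $h=\sum_i d_i\chi_i$. Here the partial dimensions $d_i\in[0,n_i]$ add up to the unstable dimension $d^u_\mu$ of $\mu$. In the two corollaries $l\geq1$ is understood.

\begin{cor}[{\cite[Theorem A]{Ze}}]
If there is $d\in(0,1]$ with $d_i=d\,n_i$ for all $i$, then
\[
\dim_H(\mathcal E_f)\geq\dim E^s+\Big(1-(1-d)\frac{\chi_l}{\chi_1}\Big)\dim E^u .
\]
\end{cor}

\begin{proof}
We have $h=d\,\Sigma>0$ and $\Sigma-h=(1-d)\Sigma\leq(1-d)\chi_l\,u$.
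\end{proof}

The further hypothesis $(1-d)\chi_l/\chi_1<1$ of \cite{Ze} is not required. The cases $d=1$ and $l=1$ give the following.

\begin{cor}
If $\mu$ is an SRB measure, then $\dim_H(\mathcal E_f)=\dim M$. If $l=1$ and $h>0$, then $\dim_H(\mathcal E_f)\geq\dim E^s+d^u_\mu$.
\end{cor}

All the smooth dynamics we need is contained in the next statement. Give $\mathbb R^u\times\mathbb R^s$ the maximum of the two Euclidean norms, and let $Q=Q^u\times Q^s$ be its closed unit ball. On each factor, $\vol$ is Lebesgue measure, normalized so that the unit ball has volume $1$.

\begin{thmB}
Let $\mu$ be ergodic and let $0<\delta<\min(h,\chi_1)$. There are a smooth embedding $\psi:Q\to M$, integers $L\geq1$ and $N\geq e^{L(h-\delta)}$, and pairwise disjoint compact sets $R_1,\dots,R_{2N}\subset M$ with the following property. For every $b\in Q^s$, $n\geq0$ and $\omega_0,\dots,\omega_{n-1}\in\{1,\dots,2N\}$, the compact set
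\[
I_b(\omega_0\dots\omega_{n-1})=\{\xi\in Q^u:\ f^{iL}(\psi(\xi,b))\in R_{\omega_i}\text{ for }0\leq i<n\}
\]
has diameter at most $2e^{-nL(\chi_1-\delta)}$ and volume at least $e^{-nL(\Sigma+\delta)}$.
\end{thmB}

\begin{remark}
Theorem B is a weak, one-sided form of Katok's horseshoe theorem \cite{Ka,KM}, and its proof is a reduction of his construction. Finer dimension estimates for whole repellers and horseshoes, with no condition on emergence, are obtained by thermodynamic methods in \cite{CPZ,WQC}.
\end{remark}

\section{Proof of Theorem B}\label{sec:B}

\subsection{Summary of the proof}
We draw an arrow between two charts when $f$, read in these charts, is close to a hyperbolic linear map with the right rates. (Arranging charts in a graph is familiar from \cite{Sa}.) Hadamard's graph transform gives the diameter and volume bounds along any path of arrows. Recurrence gives many loops of one length $L$ at one chart, and each loop defines one of the sets $R_i$.

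\subsection{Charts}
We quote two classical theorems for the ergodic measure $\mu$. Let $B_n(x,\rho)$ be the open ball of radius $\rho$ for the metric $\dist_n(x,y)=\max_{0\leq i<n}\dist(f^ix,f^iy)$.

\begin{thm}[Brin--Katok \cite{BK}]\label{thm:BK}
For $\mu$-almost every $x$,
\[
\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\rho))=h .
\]
\end{thm}

\begin{thm}[{Lyapunov charts \cite[Theorem 5.6.1]{BP}}]\label{thm:P}
Let $\tau>0$. On an invariant set $Z$ of full measure there are a measurable function $r:Z\to(0,1]$ with $e^{-\tau}\leq r(fx)/r(x)\leq e^{\tau}$, and a measurable, uniformly bounded family of linear isomorphisms $C_x:\mathbb R^{\dim M}\to T_xM$, such that the maps
\[
f_x=C_{fx}^{-1}\circ\exp_{fx}^{-1}\circ f\circ\exp_x\circ\, C_x
\]
satisfy the following in the Euclidean norm.
\begin{enumerate}
\item $f_x$ is defined on $B(0,r(x))$, and $\|Df_x-Df_x(0)\|\leq\tau$ there.
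\item $Df_x(0)$ is block diagonal, with one block for each Lyapunov exponent $\chi$, in decreasing order. The size of this block is the multiplicity of $\chi$, and its singular values lie in $[e^{\chi-\tau},e^{\chi+\tau}]$.
\end{enumerate}
\end{thm}

Let $\iota$ be the injectivity radius of $M$. By Theorem \ref{thm:BK} we can fix $\rho\in(0,\iota)$, an integer $n_0$, and a set $X$ of positive measure such that
\begin{equation}\label{eq:BK}
\mu(B_n(x,\rho))\leq e^{-n(h-\delta/2)}\qquad\text{for }x\in X,\ n\geq n_0 .
\end{equation}
Let $-\beta$ be the largest negative exponent. Fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
e^{\chi_1-\eta}-\eta\geq e^{\chi_1-\delta}>1,\qquad e^{-\beta+\eta}+\eta\leq1,\qquad e^{\eta}(1+\eta)^u\leq e^{\delta}.
\end{equation}

A \emph{chart} at $x\in M$ is a map $\psi=\exp_x\circ\, C$, where $C:\mathbb R^u\times\mathbb R^s\to T_xM$ is a linear isomorphism with $\|C\|<\rho/2$. It embeds $Q$ in the open ball $B(x,\rho/2)$, and $\psi^{-1}=C^{-1}\circ\exp_x^{-1}$ is defined on $B(x,\iota)$. We topologize charts as points $(x,C)$ of the frame bundle.

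Write $\psi\to\psi'$ if $(\psi')^{-1}\circ f\circ\psi$ is defined on $Q$ and equals $(A^u\oplus A^s)+\phi$, where $A^u,A^s$ are linear maps of $\mathbb R^u,\mathbb R^s$ and
\begin{gather*}
\|(A^u)^{-1}\|\leq e^{-\chi_1+\eta},\qquad|\det A^u|\leq e^{\Sigma+\eta},\qquad\|A^s\|\leq e^{-\beta+\eta},\\
\max_Q|\phi|<\eta,\qquad\max_Q\|D\phi\|<\eta .
\end{gather*}
This is an \emph{open} condition on the pair $(\psi,\psi')$. Indeed, a small change of the charts is a $C^1$-small change of the map on $Q$, and we may keep $A^u$ and $A^s$.

Apply Theorem \ref{thm:P} with $\tau$ so small that $2u\tau e^\tau<\eta$, and put $\psi_x=\exp_x\circ(\kappa r(x)C_x)$. If the constant $\kappa>0$ is small enough, these are charts, and
\[
\psi_{fx}^{-1}\circ f\circ\psi_x(z)=\frac{f_x(\kappa r(x)z)}{\kappa r(fx)}\qquad\text{for }z\in Q .
\]
This map fixes $0$. Its derivative at $0$ is block diagonal, with singular values in the intervals $[e^{\chi-2\tau},e^{\chi+2\tau}]$. Its derivative at any other point of $Q$ differs from this by at most $\sqrt2\,\tau e^\tau$ in our norm. Therefore
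\begin{equation}\label{eq:orbit}
\psi_x\to\psi_{fx}\qquad\text{for all }x\in Z .
\end{equation}

\subsection{Paths and loops}

\begin{lem}\label{lem:path}
Let $\psi_0\to\psi_1\to\dots\to\psi_n$, and let $\gamma:Q^u\to Q^s$ be $1$-Lipschitz. Then the compact set
\[
I=\{\xi\in Q^u:\ f^i(\psi_0(\xi,\gamma(\xi)))\in\psi_i(Q)\text{ for }0\leq i\leq n\}
\]
satisfies $\diam I\leq2e^{-n(\chi_1-\delta)}$ and $\vol I\geq e^{-n(\Sigma+\delta)}$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ we have $I=Q^u$. For $n\geq1$, write
\[
\psi_1^{-1}\circ f\circ\psi_0(\xi,\gamma(\xi))=(T(\xi),V(\xi)),\qquad \xi\in Q^u.
\]
The map $\xi\mapsto(\xi,\gamma(\xi))$ preserves distances in our norm. Hence $T=A^u+\theta$, where $\theta$ is $\eta$-Lipschitz and $|\theta|\leq\eta$. Likewise, by \eqref{eq:eta}, $V$ is a $1$-Lipschitz map into $Q^s$.

By \eqref{eq:eta}, $T$ expands distances by at least $e^{\chi_1-\delta}$. Its image contains $Q^u$, because for $\zeta\in Q^u$ the map $\xi\mapsto(A^u)^{-1}(\zeta-\theta(\xi))$ is a contraction of $Q^u$ into itself. So $T^{-1}:Q^u\to Q^u$ is well defined and $e^{-(\chi_1-\delta)}$-Lipschitz, and $\gamma'=V\circ T^{-1}:Q^u\to Q^s$ is $1$-Lipschitz. Moreover, almost everywhere,
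\[
|\det DT|\leq|\det A^u|\,(1+\eta)^u\leq e^{\Sigma+\delta}.
\]

Let $I'$ be the set associated with $\gamma'$ and $\psi_1\to\dots\to\psi_n$. The point $f(\psi_0(\xi,\gamma(\xi)))$ lies in $\psi_1(Q)$ exactly when $T\xi\in Q^u$, and it then equals $\psi_1(T\xi,\gamma'(T\xi))$. Thus $I=T^{-1}(I')$. It follows that $\diam I\leq e^{-(\chi_1-\delta)}\diam I'$ and, by the change of variables formula for Lipschitz maps, that $\vol I'\leq e^{\Sigma+\delta}\vol I$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lusin's theorem we may shrink $X$ to a compact subset of $Z$, still of positive measure, on which $x\mapsto\psi_{fx}$ and $x\mapsto\psi_{f^{-1}x}$ are continuous. Choose $p$ in the support of $\mu|_X$ and put $\psi=\psi_p$. By \eqref{eq:orbit}, $\psi_{f^{-1}p}\to\psi\to\psi_{fp}$. By openness, $p$ has a neighborhood $U$ in $X$, with $\mu(U)>0$ and $\diam U<\rho$, such that
\[
\psi_{f^{-1}x}\to\psi\to\psi_{fx}\qquad\text{for all }x\in U .
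\]
So for $L\geq2$, every $x\in U\cap f^{-L}U$ gives a loop
\begin{equation}\label{eq:loop}
\psi\to\psi_{fx}\to\psi_{f^2x}\to\dots\to\psi_{f^{L-1}x}\to\psi .
\end{equation}
The points that follow this loop form the compact set
\[
R_x=\psi(Q)\cap f^{-L}(\psi(Q))\cap\bigcap_{i=1}^{L-1}f^{-i}(\psi_{f^ix}(Q)).
\]

By the ergodic theorem, the Ces\`aro averages of $\mu(U\cap f^{-L}U)$ tend to $\mu(U)^2$. Hence $\mu(U\cap f^{-L}U)\geq\mu(U)^2/2$ for infinitely many $L$. For such an $L\geq n_0$, let $E$ be a maximal subset of $U\cap f^{-L}U$ whose points are at $\dist_L$-distance at least $\rho$ from each other. The balls $B_L(x,\rho)$, $x\in E$, cover $U\cap f^{-L}U$, so \eqref{eq:BK} gives
\[
\#E\geq\tfrac12\mu(U)^2e^{L(h-\delta/2)} .
\]
Fix such an $L$ large enough that $\#E\geq 2N$, where $N=\lceil e^{L(h-\delta)}\rceil$.

The sets $R_x$, $x\in E$, are pairwise disjoint. Indeed, if $R_x$ meets $R_y$, then $\dist(f^ix,f^iy)<\rho$ for $0<i<L$. The same holds for $i=0$ since $x,y\in U$, and so $x=y$. Let $R_1,\dots,R_{2N}$ be $2N$ of these sets. Then $I_b(\omega_0\dots\omega_{n-1})$ is the set $I$ of Lemma \ref{lem:path} for $\gamma\equiv b$ and the path of length $nL$ obtained by concatenating the corresponding loops \eqref{eq:loop}.
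\end{proof}

\section{Emergence}\label{sec:emer}

We define $w=(w_n)_{n\geq0}\in\{0,1\}^{\mathbb N}$ as follows. List the nonempty finite binary words so that each appears infinitely often. Start with the word $0$. At each step, if the word built so far has length $m$, append $m$ copies of the next word on the list. The limit $w$ has the following property.
\begin{itemize}
\item[$(*)$] For every nonempty word $v$, of length $|v|$, there are arbitrarily large $m$ such that the first $2m|v|$ symbols of $w$ contain $m$ consecutive copies of $v$.
\end{itemize}

This is a crude version of the points of maximal oscillation in \cite{Si}. The idea of obtaining stretched exponential bounds by counting the ways to distribute mass among separated sets comes from \cite{BB}; it was applied to generic points of subshifts in \cite{KNS}. The next lemma requires no coding, and uses only that $f$ is Lipschitz.

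\begin{lem}\label{lem:emer}
Let $K_0,K_1\subset M$ be disjoint compact sets and let $L\geq1$. If $f^{nL}(x)\in K_{w_n}$ for all $n\geq0$, then $x\in\mathcal E_f^*$.
\end{lem}

\begin{proof}
Choose $\lambda>1$ with $\operatorname{Lip}(f^L)\leq\lambda$ and $\dist(K_0,K_1)\geq2/\lambda$. Given a small $\epsilon>0$, let $k$ be the largest integer with $\epsilon\leq(2\lambda)^{-k}$, and put
\[
j=\Big\lfloor\frac{2^k}{8Lk}\Big\rfloor\geq1,\qquad q=4Lkj\leq2^{k-1}.
\]
For a word $a=a_0\dots a_{k-1}\in\{0,1\}^k$ define
\[
K_a=\bigcap_{i=0}^{k-1}f^{-iL}(K_{a_i}),\qquad\varphi_a(y)=\max\{0,\,1-\lambda^k\dist(y,K_a)\}.
\]
Each $K_a$ is nonempty, since $a$ occurs in $w$. If $a$ and $a'$ differ at the place $i\leq k-1$, then $f^{iL}$ maps one of $K_a,K_{a'}$ into $K_0$ and the other into $K_1$, so $\dist(K_a,K_{a'})\geq2\lambda^{-k}$. Consequently $\sum_a\varphi_a\leq1$. Call $a$ \emph{heavy} for a probability measure $\nu$ if $\int\varphi_a\,d\nu\geq1/q$. Then each $\nu$ has at most $q$ heavy words.

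Let $\mathcal F$ satisfy \eqref{eq:def}. We claim that any $j$ words $a^1,\dots,a^j\in\{0,1\}^k$ are simultaneously heavy for some $\nu\in\mathcal F$. Apply $(*)$ to their concatenation, which has length $kj$, and put $n=2mkjL$. Among its first $n$ points, the $f$-orbit of $x$ visits each $K_{a^i}$ at least $m$ times. Hence
\[
\int\varphi_{a^i}\,d\delta^n_x\geq\frac mn=\frac2q\qquad\text{for }i=1,\dots,j .
\]
Since $m$ can be taken arbitrarily large, we may assume that $d_W(\delta^n_x,\nu)\leq2\epsilon$ for some $\nu\in\mathcal F$. By \eqref{eq:W}, replacing $\delta_x^n$ by $\nu$ changes each integral by at most $2\epsilon\lambda^k\leq2^{1-k}\leq1/q$. This proves the claim.

There are $2^{kj}$ tuples $(a^1,\dots,a^j)$, and each $\nu$ serves at most $q^j$ of them. Therefore
\[
\mathscr E_{f,x}(\epsilon)\geq(2^k/q)^j\geq2^j .
\]
As $\epsilon\to0$, the ratio $\log j/(-\log\epsilon)$ tends to $\log2/\log(2\lambda)>0$. Thus $x\in\mathcal E_f^*$.
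\end{proof}

\section{Hausdorff dimension}\label{sec:dim}

Let $\mu$ be ergodic, and let $\delta,\psi,L,N,R_1,\dots,R_{2N}$ be as in Theorem B. Put
\[
\mathcal A_0=\{1,\dots,N\},\qquad\mathcal A_1=\{N+1,\dots,2N\},\qquad K_i=\bigcup_{a\in\mathcal A_i}R_a,
\]
and consider the points with itinerary $w$:
\[
G=\{z\in Q:\ f^{nL}(\psi(z))\in K_{w_n}\text{ for all }n\geq0\}.
\]
We will show that
\begin{equation}\label{eq:claim}
\dim_H(G)\geq s+t,\qquad\text{where }\ t=u-\frac{\Sigma-h+2\delta}{\chi_1-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem A, assuming \eqref{eq:claim}]
We may assume that $\mu$ is ergodic. Otherwise, since $h$ is the average of the entropies of the ergodic components, we pass to a component with the same exponents and multiplicities and with entropy at least $h$.

Lemma \ref{lem:emer} gives $\psi(G)\subset\mathcal E_f^*$. As $\psi$ is bi-Lipschitz on $Q$, we get $\dim_H(\mathcal E_f^*)\geq s+t$. Now let $\delta\to0$.
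\end{proof}

To prove \eqref{eq:claim}, we use the classical mass distribution argument on each horizontal slice of $G$, and then integrate over the slices as in \cite{Ma}.

\subsection{Estimate on a slice}
Put $r_n=e^{-nL(\chi_1-\delta)}$ for $n\geq0$. Give $\Omega=\prod_{n\geq0}\mathcal A_{w_n}$ the product of the uniform measures, so that each cylinder of length $n$ has mass $N^{-n}\leq e^{-nL(h-\delta)}$.

Fix $b\in Q^s$. For $\omega\in\Omega$, the nonempty compact sets $I_b(\omega_0\dots\omega_{n-1})$ are nested and have diameter at most $2r_n$. They shrink to a point $\pi_b(\omega)$, which depends continuously on $\omega$ and satisfies $(\pi_b(\omega),b)\in G$. Let $m_b$ be the image of the product measure under $\pi_b$.

Let $F\subset\mathbb R^u$ be a closed ball of radius $r_n$. The sets $I_b(\omega_0\dots\omega_{n-1})$ that meet $F$ lie in the concentric ball of radius $3r_n$. They are disjoint for distinct words, and each has volume at least $e^{-nL(\Sigma+\delta)}$. So there are at most $(3r_n)^ue^{nL(\Sigma+\delta)}$ of them, and
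\begin{equation}\label{eq:mass}
m_b(F)\leq(3r_n)^u\,e^{nL(\Sigma-h+2\delta)}=3^u\,r_n^{\,t}.
\end{equation}

\subsection{Integration over the slices}
We may assume that $s+t>0$. Cover $G$ by countably many closed balls $F_i^u\times F_i^s$ whose radii $\sigma_i$ belong to $\{r_n:n\geq0\}$. For each $b\in Q^s$, the balls $F_i^u$ with $b\in F_i^s$ cover $\pi_b(\Omega)$. By \eqref{eq:mass},
\[
1\leq3^u\sum_i\sigma_i^{\,t}\,\mathbf 1_{F_i^s}(b).
\]
Integrating over $b\in Q^s$ gives $\sum_i\sigma_i^{\,s+t}\geq3^{-u}$. Any radius in $(0,1]$ can be rounded up to some $r_n$ at the cost of a factor at most $1/r_1$. Hence $G$ has positive $(s+t)$-dimensional Hausdorff measure. This proves \eqref{eq:claim}, and with it Theorem A. \qed

\end{document}
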